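# Nearly Tight Spectral Lower Bounds on the I/O Complexity of Computation Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how well Laplacian eigenvalues can bound the I/O of a computation graph that is evaluated, without recomputation, in a fast memory of size $M$. The spectral bound of Jain and Zaharia can be trivial on graphs that need polynomially many I/Os. We extend their bound to every graph that can be routed through the computation graph, and we prove a converse. For any computation graph with $n$ vertices and maximum out-degree $\Delta$, we find in polynomial time a spectral lower bound $\Lambda$ together with a schedule that uses $O(M\log n)$ fast memory and $O(\Delta\log n\log\log n)\cdot\Lambda$ I/Os. The best previous guarantee lost $O(\log^{3/2}n)$ in both resources for bounded $\Delta$. For our bound, the memory factor is optimal and the I/O factor is optimal up to $\log\log n$. Under the Unique Games Conjecture, no polynomial-time bound avoids a nearly linear loss in $\Delta$. The method also gives the I/O of the Fast Fourier Transform with its sharp leading constant.

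## 1 Introduction

An automatic I/O lower bound is most useful when one knows how far from the truth it can be. Jain and Zaharia [16] proved that the optimal I/O of any computation graph $G$ satisfies

$$J_G^*(M)\ \ge\ \Big\lfloor \frac nk\Big\rfloor\sum_{i=1}^k\lambda_i(\tilde L)-2kM, \tag{1}$$

where $\tilde L$ is the Laplacian of $G$ with weight $1/d_{out}(u)$ on each edge $(u,v)$. This bound comes with no such guarantee. Its closed form for the Fast Fourier Transform (FFT) loses a factor of $\log M$. On a square grid it is negative for all $M\ge10$, although the grid needs $\Theta(n/M)$ I/Os once its side is a large enough multiple of $M$.

We keep the form of (1) and change the matrix (Section 4). The Laplacian may be that of any weighted graph whose edges can be routed along closed walks in $G$, where only steps in the direction of the computation use capacity. The choice $\tilde L$ is one case. Our main result, Theorem 3, is that a suitable choice is always nearly tight and can be found in polynomial time. The resulting value $\Lambda$ satisfies

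$$\frac{J_G^*\big(O(M\log n)\big)}{O(\Delta\log n\log\log n)}\ \le\ \Lambda\ \le\ J_G^*(M).$$

If we count the values sent to slow memory instead of all transfers, the factor $\Delta$ disappears.

We compute closed forms for the FFT and the grid in Section 5. In Section 6 we ask whether a polynomial-time bound could be tight up to polylogarithmic factors with no assumption on the degree. It cannot, unless NP has quasi-polynomial-time algorithms. We also show that our bound must lose $\log n$ in memory and $\log n$ in I/O. We do not remove the factor $\log\log n$, but we show that doing so would improve the approximation ratio for directed feedback vertex set, which has stood since the 1990s.

## 2 Related Work

Hong and Kung [15] introduced the partition argument behind most I/O lower bounds. Edge expansion [3] and path routing [23] apply it by hand to particular algorithms. The min-cut method [9] and the spectral method [16] are automatic, but have no approximation guarantee.

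The closest result to our converse is by Carpenter, Rastello, Sadayappan and Sidiropoulos [7]. For bounded out-degree, they find a schedule with $O(M\log^{3/2}n)$ memory and $O(\log^{3/2}n)\,J_G^*(M)$ I/Os. We improve both factors, and we compare the schedule with an explicit eigenvalue certificate. Hardness of approximation at a fixed memory size was studied in [6, 20]. Our hardness results allow the memory to grow by a factor of $n^{1-\varepsilon}$.

The case of zero I/O is the register sufficiency problem. Anand [1] recently gave an $O(\log n)$-approximation for it, following work of Bansal, Katzelnick and Schwartz [4] on cutwidth. That case of Theorem 3 is therefore not new as an approximation result. Our Lemma 6 plays the role of the weak local partitions of [1, 4], and its proof uses the ball packings and doubly exponential size classes of [4].

We borrow several other tools. Certifying a bound by routing an expander goes back to [2, 18], and the eigenvalue inequality for partitions to [8]. Our linear program is a spreading-metric program [10]. Repeatedly shrinking a deletion set is an idea used in [13]. Region growing is from [12, 18], and Lemma 5 is Seymour's argument [24] adapted to our setting. The ordering problem in Section 6.2 is a form of loading time scheduling [5], and amplifying its hardness by products follows the approach of [5, 17].

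## 3 Computation Graphs and Schedules

Let $G=(V,E)$ be a directed acyclic graph with $n\ge2$ vertices and maximum out-degree $\Delta$. A *schedule* evaluates each vertex once, in a topological order. When $v$ is evaluated, $v$ and its parents must be in the fast memory, which holds $M$ values. We assume that $M$ exceeds every in-degree. Each transfer between fast and slow memory costs one I/O.

As in [16], inputs arrive and outputs leave at no cost. A value that is evicted while still needed must be written and later read back, and we call it *spilled*.

### 3.1 Optimization Task

Let $J_G^*(M)$ be the least number of I/Os of a schedule, and let $\sigma_G^*(M)$ be the least number of spilled values. Given an order and a set $F$ of values to spill, we can write each value of $F$ when it is produced and read it back for each use. Hence

$$2\sigma_G^*(M)\ \le\ J_G^*(M)\ \le\ (\Delta+1)\,\sigma_G^*(M).$$

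Suppose that every prefix of the order has at most $\omega$ vertices outside $F$ with a child beyond the prefix. Then this policy needs memory at most $\omega+M$.

## 4 Spectral Bounds via Routed Laplacians

We first bound the weight of a routed graph that crosses a partition, and turn this into an eigenvalue bound. We then find a good routed graph by linear programming.

**Notation:** Eigenvalues are listed in increasing order. Logarithms written $\log$ are to base 2. We put $\gamma(x)=\log(x+4)\log\log(x+4)$.

### 4.1 Counting Tours over Partitions

A *walk* may traverse edges of $G$ in either direction. A forward step from $u$ to a child *charges* $u$, and a backward step charges nothing. A *tour* is a closed walk of positive length. Every tour makes a charge, because $G$ is acyclic.

A *routed graph* is an undirected graph $H$ with nonnegative edge weights on $N$ *terminals*, together with a placement $\phi$ of the terminals at vertices of $G$. Several terminals may share a vertex. We require the following.

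- Each edge $ss'$ has $\phi(s)\ne\phi(s')$, and its weight is divided among tours that visit both $\phi(s)$ and $\phi(s')$.
- Each vertex of $G$ is charged total weight at most 1, counted with multiplicity.

**Lemma 1.** *Let $H$ be routed in $G$ and let $1\le k\le N$. The terminals can be partitioned into $k$ blocks of size at least $\lfloor N/k\rfloor$ so that the edges between blocks weigh at most $\sigma_G^*(M)+(k-1)M$.*

*Proof.* Fix a schedule whose set $F$ of spilled values is smallest, and let $X(v)$ be the time at which it evaluates $v$. Sort the terminals by $X\circ\phi$ and cut the list into $k$ nearly equal blocks. For $i<k$, let $\theta_i$ be the time of the last terminal of block $i$, and let $C_i$ be the content of fast memory during that evaluation.

Take an edge from a terminal $s$ in block $i$ to a terminal $s'$ in a later block. Then $X(\phi(s))\le\theta_i\le X(\phi(s'))$, and one of these inequalities is strict. So each tour of this edge has a step from some $u$ to some $v$ with $X(u)<X(v)$ and $X(u)\le\theta_i\le X(v)$. This step is forward, so it charges $u$. Moreover, $u$ lies in $C_i$ unless it is spilled.

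Thus every tour of a crossing edge charges a vertex of $F\cup C_1\cup\dots\cup C_{k-1}$. This set has at most $|F|+(k-1)M$ elements. ∎

### 4.2 The Routed Spectral Bound

Let $L_H$ be the Laplacian of $H$. Suppose that $T_1,\dots,T_k$ are disjoint sets of at least $m$ terminals each. Their normalized indicator vectors are orthonormal, so Ky Fan's minimum principle gives

$$m\sum_{i=1}^k\lambda_i(L_H)\ \le\ \sum_{j=1}^k \mathbf 1_{T_j}^{T}L_H\mathbf 1_{T_j}\ =\ \sum_{j=1}^k(\text{weight of the edges leaving }T_j). \tag{2}$$

**Theorem 2 (Routed Spectral Bound).** *For every routed graph $H$ and every $1\le k\le N$,*

$$J_G^*(M)\ \ge\ 2\sigma_G^*(M)\ \ge\ \Lambda(H,k):=\Big\lfloor\frac Nk\Big\rfloor\sum_{i=1}^k\lambda_i(L_H)-2(k-1)M.$$

*Proof.* Apply (2) to the blocks of Lemma 1. Each crossing edge is counted twice. ∎

To recover (1), place one terminal at each vertex and give each edge $(u,v)$ the tour $u,v,u$ with weight $1/d_{out}(u)$. When $\phi$ is injective, as it is here, the step in Lemma 1 can be chosen with $X(v)>\theta_i$. The theorem then also holds in the variant of the model where a result may overwrite an operand.

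### 4.3 Tightness on Every Graph

**Theorem 3 (Converse to the Spectral Bound).** *There is a deterministic polynomial-time algorithm that, given $G$ and $M$, finds*

1. *a routed graph $H$ and an integer $k$ with $\Lambda=\Lambda(H,k)\ge0$, and*
2. *a schedule that uses $O(M\log n)$ fast memory, spills $O(\Lambda\,\gamma(\Lambda))$ values, and makes $O(\Delta\,\Lambda\,\gamma(\Lambda))$ I/Os.*

*The implied constants are absolute.*

Since $\Lambda\le2n$, we have $\gamma(\Lambda)=O(\log n\log\log n)$. The guarantee survives any increase of $\Lambda$, so we may also take $\Lambda$ to be at least the bound (1).

The proof uses length functions $z:V\to\mathbb R_{\ge0}$. Write $z(S)=\sum_{u\in S}z_u$ and $|z|=z(V)$. The *length* of a walk is the sum of $z_u$ over its charges. Let $d(a,b)$ be the length of a shortest walk from $a$ to $b$, truncated at 2. This distance is asymmetric and satisfies the triangle inequality. The *diameter* of a set is the largest $d(a,b)$ over its ordered pairs, where walks may leave the set.

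Put $\kappa=2^{13}M$ and $K=2\kappa+4$. The next lemma either certifies a bound or produces a smaller length function.

**Lemma 4.** *Given a rational $\pi:V\to[0,4]$ with $K<|\pi|\le n$, we can find one of the following in polynomial time.*

*(a) Lengths $z:V\to[0,4]$, all multiples of $1/n$, such that $|z|\le\frac34|\pi|$ and every set $P$ of diameter at most 1 has $\pi(P)\le K$.*

*(b) A routed graph $H$ and an integer $k$ with $\Lambda(H,k)\ge|\pi|/128$.*

*Proof.* Minimize $|y|$ over $x,y\ge0$ subject to

$$\operatorname{length}_y(\tau)+x_{ab}\ge1\quad(a\ne b,\ \tau\text{ a tour through }a,b),\qquad \sum_{b\ne a}\pi_bx_{ab}\le\kappa\quad(a\in V).$$

It is enough to consider tours made of a path from $a$ to $b$ and a path back. The point $y\equiv1$, $x\equiv0$ is feasible, and we may assume that the optimum has $y\le1$.

The dual maximizes $\sum_{a\ne b}h_{ab}-\kappa\sum_a\alpha_a$ over $h,\alpha\ge0$. Its constraints are that $h_{ab}\le\alpha_a\pi_b$, and that the weights $h_{ab}$ can be divided among tours through $a$ and $b$ with every vertex charged at most 1. This is a multicommodity flow program, so both programs can be solved in polynomial time.

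*Suppose the optimum is at most $|\pi|/8$.* Let $z$ be $4y$ rounded up to multiples of $1/n$. Then $|z|\le|\pi|/2+1\le\frac34|\pi|$. Let $P$ have $z$-diameter at most 1, and fix $a\in P$. Every other $b\in P$ shares with $a$ a tour of $y$-length at most $1/2$, so $x_{ab}\ge1/2$. Hence $\pi(P)\le\pi_a+2\kappa\le K$, which is (a).

*Suppose the optimum exceeds $|\pi|/8$.* Put $\eta=|\pi|/(32n)$, and let $p_a$ and $q_b$ be the current row and column sums of $h$. As long as possible, delete a row with $p_a<\max(\eta,\kappa\alpha_a)$, setting $\alpha_a=0$, or delete a column with $q_b<\eta$. Each of the at most $2n$ deletions lowers the dual objective by less than $\eta$. The remaining entries therefore have total $W\ge|\pi|/16=2n\eta$. They satisfy $h_{ab}\le p_a\pi_b/\kappa$, so

$$\sum_{a,b}\frac{h_{ab}^2}{p_aq_b}\ \le\ \sum_b\frac{\pi_b}{\kappa}\sum_a\frac{h_{ab}}{q_b}\ \le\ \frac{|\pi|}{\kappa}.$$

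For each remaining row $a$, place $m_a=\lfloor p_a/\eta\rfloor\ge p_a/(2\eta)$ left terminals at $a$. For each remaining column $b$, place $m'_b=\lfloor q_b/\eta\rfloor\ge q_b/(2\eta)$ right terminals at $b$. Spread $h_{ab}$ evenly over the $m_am'_b$ pairs of these terminals.

The resulting graph $H$ is routed, all its weighted degrees are at least $\eta$, and $W/\eta\le N\le2W/\eta$. Since every tour makes a charge, $W\le n$, so $N$ is polynomial in $n$. The adjacency matrix $A$ of $H$ satisfies

$$\|A\|_F^2=2\sum_{a,b}\frac{h_{ab}^2}{m_am'_b}\le\frac{8\eta^2|\pi|}{\kappa}.$$

Take $k=\lceil32|\pi|/\kappa\rceil\le n\le N$. From $L_H\succeq\eta I-A$ and Cauchy–Schwarz,

$$\sum_{i=1}^k\lambda_i(L_H)\ge k\eta-\sqrt k\,\|A\|_F\ge\frac{k\eta}2 .$$

Finally $\lfloor N/k\rfloor\ge N/(2k)$, so

$$\Lambda(H,k)\ge\frac{N\eta}4-\frac{64|\pi|M}{\kappa}\ge\frac{|\pi|}{64}-\frac{|\pi|}{128}=\frac{|\pi|}{128}.\qquad∎$$

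We next turn lengths into an evaluation order. The *net* $e_u$ consists of $u$ and its children. The *volume* of a set $S$ is

$$z[S]=\sum_{u:\ e_u\subseteq S}z_u\ \le\ z(S).$$

Volume is monotone, and it is superadditive over disjoint sets.

A *split* of $S$ divides it into a first and a second part, with no edge from the second part to the first. It *cuts* those nets inside $S$ that meet both parts, and its *cost* is the number of such nets. Repeated splitting gives an ordered partition into *pieces*. The *total cost* sums over all the splits. The *price* of a piece sums only over splits of sets that contain that piece.

The following two lemmas are proved in Appendix A. Both give polynomial-time algorithms.

**Lemma 5.** *The set $V$ can be split into pieces of diameter at most 1 at total cost $O(|z|\,\gamma(|z|))$.*

**Lemma 6.** *If $z[S]\le K$, then $S$ can be split into pieces of diameter at most 1 so that each piece $P$ has price $O\big(K\log(2|S|/|P|)\big)$.*

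*Proof of Theorem 3.* Let $z_0\equiv1$. While $|z_i|>K$, apply Lemma 4 to $\pi=z_i$. In outcome (a), call the new lengths $z_{i+1}$. In outcome (b), stop. The process ends at some $z_t$ with $t=O(\log n)$.

Call a set $S$ *$i$-light* if $z_i(S)\le K$. For $i\ge1$, every set of $z_i$-diameter at most 1 is $(i-1)$-light. We choose the spilled set $F$ as follows.

- If $|z_t|\le K$, then $V$ is $t$-light. Take $F=\emptyset$, and take a single terminal with $k=1$, so that $\Lambda=0$.
- If outcome (b) occurs with $t=0$, take $F=V$ and any topological order. Then $|F|\le128\Lambda$, and we are done.
- If outcome (b) occurs with $t\ge1$, apply Lemma 5 to $z_t$. The pieces are $(t-1)$-light. Let $F$ be the set of vertices whose nets were cut. Since $|z_t|\le128\Lambda$, we have $|F|=O(\Lambda\gamma(\Lambda))$.

Now refine the pieces. Split each $i$-light piece with $i\ge1$ into $(i-1)$-light pieces, using Lemma 6 with the lengths $z_i$. A 0-light piece has at most $K$ vertices, and we split it into singletons along a topological order at total cost at most $K$. The result is a topological order of $G$.

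Consider the prefix that ends at a vertex $v$. Let $u\notin F$ be a vertex of this prefix with a child beyond it. Every set that we split is an interval of the order. So the smallest such set containing $e_u$ also contains $v$, and its split cuts $e_u$. This split belongs to the refinement, because $u\notin F$.

Let $S_0\supseteq S_1\supseteq\cdots$ be the successive light pieces containing $v$. The number of such vertices $u$ is at most

$$K+\sum_jO\Big(K\log\frac{2|S_j|}{|S_{j+1}|}\Big)=O\big(K(t+\log n)\big)=O(M\log n).$$

The policy of Section 3.1 now gives the schedule. ∎

## 5 Analytical Bounds for Specific Graphs

Because we choose $H$, we can give it a very simple spectrum. The two I/O bounds below are classical in order of growth [15], and leading constants for the FFT are treated in [22]. What is new is that they follow from eigenvalues.

### 5.1 Fast Fourier Transform Graph

The butterfly graph has columns $0,\dots,l$ of $2^l$ vertices each. Fix $j\ge2$, put $t=\lceil\log M\rceil+2j$, and assume $t\le l$. The first $\lfloor l/t\rfloor$ bands of depth $t$ consist of $c=\lfloor l/t\rfloor2^{l-t}$ smaller butterflies.

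Give each small butterfly its own terminals at its $2^t$ inputs and $2^t$ outputs. Join every input to every output with weight $2^{-t}$, routed along the unique forward path and back. A vertex outside the last column of a small butterfly lies on $2^t$ of its paths, so it is charged exactly 1.

Each component of $H$ has Laplacian eigenvalues $0$ and $2$ once each, and $1$ with multiplicity $2^{t+1}-2$. With $k=2^jc$, Theorem 2 gives

$$J_G^*(M)\ \ge\ c\,2^{t+1}(1-2^{-j})-2^{j+1}cM\ \ge\ (1-2^{1-j})\,2^{l+1}\Big\lfloor\frac{l}{\lceil\log M\rceil+2j}\Big\rfloor .$$

Take $j=\lceil\log\log M\rceil$, and let $M$ and $l/\log M$ tend to infinity. The bound becomes $(2-o(1))\,l2^l/\log M$. Evaluating bands of depth $\lfloor\log M\rfloor-1$ one small butterfly at a time attains this value. The closed form in [16] is $\Omega(l2^l/\log^2M)$.

### 5.2 Grid Graph

Let $G$ be the $m\times m$ grid with edges directed toward increasing coordinates, so $n=m^2$. Its unweighted Laplacian dominates $\tilde L$ and has eigenvalues

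$$4-2\cos\frac{\pi i}{m}-2\cos\frac{\pi j}{m}\le\frac{\pi^2(i^2+j^2)}{n},\qquad 0\le i,j<m.$$

Hence $\lambda_k(\tilde L)\le2\pi^2k/n$, and (1) is negative for every $k$ once $M\ge10$.

Now let $b=32M\le m$, and take $c=\lfloor m/b\rfloor^2$ disjoint $b\times b$ blocks. Place terminals on the diagonal of each block. For $i<j$, join $(i,i)$ to $(j,j)$ with weight $1/(2b)$, routed through $(i,j)$ by two straight segments and back. Each vertex is on at most $2b$ tours.

Each component has eigenvalue $0$ once and $1/2$ otherwise. With $k=2c$ we obtain $J_G^*(M)\ge cb/4-4cM=\Omega(n/M)$. Evaluation in strips of width $\Theta(M)$ matches this.

## 6 Worst-Case Evaluation

We now examine each loss in Theorem 3. Let $\Lambda_G^*(M)$ be the supremum of $\Lambda(H,k)$ over all $H$ and $k$.

### 6.1 The Memory Factor

**Theorem 7.** *Let $M\ge48$, $w=\lfloor M/48\rfloor$ and $\ell\ge1$. There is a graph with $n=w(2^{\ell+1}-1)$ vertices for which $\Lambda_G^*(M)=0$, but every schedule without I/O needs memory at least $w\ell$.*

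For $n\ge M^2$ this memory is $\Omega(M\log n)$. So the memory factor in Theorem 3 cannot be lowered, whatever I/O factor is allowed.

*Proof.* Take the complete binary tree of depth $\ell$ and replace each node by a group of $w$ vertices. Add an edge from every vertex to every vertex in the next group toward the root.

The memory bound is the argument of [21]. Consider the moment at which the last input is evaluated. No vertex in a group between this input's leaf and the root has been evaluated yet. So each of the $\ell$ subtrees hanging off that path contains a finished group whose next group is unfinished. These groups hold $w\ell$ values that are still needed.

Now let $H$ be routed. The case $k=1$ gives $\Lambda=0$, so let $k\ge2$. Repeatedly mark a lowest node whose remaining subtree holds more than $N/(4k)$ terminals, and remove that subtree. At most $4k$ nodes are marked, and each component of the unmarked nodes holds at most $N/(4k)$ terminals. Call the terminal set of such a component an *atom*, and let each terminal at a marked node be an atom by itself.

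Every tour of an edge between different atoms visits a marked group. It crosses some tree edge at that node in both directions, so it charges this group or one of the two groups just below it. Edges between atoms therefore weigh at most $12wk$.

Atoms have size at most $\max(1,N/(4k))$, so we can merge them greedily into $k$ disjoint sets of at least $N/(2k)$ terminals each. By (2),

$$\Big\lfloor \frac Nk\Big\rfloor\sum_{i\le k}\lambda_i(L_H)\le48wk\le2(k-1)M.\qquad∎$$

### 6.2 The I/O Factor and the Degree

Let $Q$ be a poset whose elements are colored with $\chi(Q)$ colors. A *timing* is a map $t:Q\to\mathbb R$ with $t(p)<t(q)$ whenever $p\prec q$. A *batch* is a nonempty class of elements with the same color and the same time. Let $\operatorname{opt}(Q)$ be the least number of batches in a timing, and put $\operatorname{ex}(Q)=\operatorname{opt}(Q)-\chi(Q)$.

We define a computation graph $G(Q,w)$ as follows.

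- Each color $x$ has inputs $x_1,\dots,x_w$.
- Each element $p$ of color $x$ has a *chain* $p_1\to\dots\to p_w$, with edges $x_i\to p_i$.
- From $p_w$ there is a directed path of *relay* vertices, one for each $q\succ p$. The relay for $q$ also has an edge to $q_1$.

This graph has at most $2w|Q|+|Q|^2$ vertices. If each color is used at most $r$ times, its out-degree is at most $\max(r,2)$.

**Lemma 8.** *Let $G=G(Q,w)$ and $M_0=|Q|^2+2$. Then $J_G^*(M_0)\le2w\operatorname{ex}(Q)$, and $J_G^*(M')\ge(w-M')\operatorname{ex}(Q)$ for every $M'$.*

*Proof.* For the upper bound, process the batches of an optimal timing in order of time. Within a batch of color $x$, bring in $x_1,\dots,x_w$ one at a time and advance all the chains of the batch together. Evaluate relays as soon as possible and keep them in fast memory. This fits in memory $M_0$. If color $x$ has $m_x$ batches, each of its inputs costs at most $2(m_x-1)$ I/Os.

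For the lower bound, fix a schedule and let $I_p$ be the time interval from the evaluation of $p_1$ to that of $p_w$. If $p\prec q$, then $I_p$ ends before $I_q$ begins. Let $m_x$ be the largest number of disjoint intervals of color $x$. All intervals of that color can be pierced by $m_x$ points. Assigning to each $p$ a piercing point in $I_p$ gives a timing, so $\sum_xm_x\ge\operatorname{opt}(Q)$.

At the end of each of the $m_x$ disjoint intervals, all $w$ inputs of color $x$ have been evaluated, and at most $M'$ of them are in fast memory. The next interval needs them all. This forces $(m_x-1)(w-M')$ reads of these inputs. ∎

For a digraph $D$, let $Q_D$ have two elements $v^0,v^1$ of color $v$ for each vertex $v$, with $u^0\prec v^1$ for each arc $(u,v)$. Let $\operatorname{fvs}(D)$ be the size of a smallest feedback vertex set. The product $Q\otimes Q'$ is the lexicographic order on pairs, colored by pairs of colors.

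**Lemma 9.** *We have $\operatorname{ex}(Q_D)=\operatorname{fvs}(D)$ and $\operatorname{opt}(Q\otimes Q')=\operatorname{opt}(Q)\operatorname{opt}(Q')$.*

*Proof.* In any timing, the vertices with $t(v^0)=t(v^1)$ induce an acyclic subgraph. Conversely, given a feedback vertex set, time the other vertices in topological order. For each $v$ in the set, put $v^0$ before and $v^1$ after all of them. This proves the first identity.

Combining optimal timings lexicographically proves "$\le$" in the second identity. For "$\ge$", take a timing of the product. For each color $x$ of $Q$, list by time the batches whose color has first coordinate $x$, and mark every $\operatorname{opt}(Q')$-th entry.

If $p$ has color $x$, then the copy $\{p\}\times Q'$ meets at least $\operatorname{opt}(Q')$ batches of this list. Its time span therefore contains the time of a marked entry. Assign that time to $p$. This is a timing of $Q$ with no more batches than there are marks. ∎

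Call a function $B(G,M)$ an *$(\alpha,\beta)$-estimate* if $J_G^*(\beta M)/\alpha\le B(G,M)\le J_G^*(M)$. Theorem 3 computes an $(O(\Delta\gamma(n)),O(\log n))$-estimate.

We use two known results. For a digraph $D$ with $m$ vertices, write $f=\operatorname{fvs}(D)/m$.

- There are constants $0<f_0<f_1$ for which it is NP-hard to distinguish $f\le f_0$ from $f\ge f_1$. This is the vertex cover gap of [14], with each edge replaced by a 2-cycle.
- Under the Unique Games Conjecture, one may take $f_0=\delta$ and $f_1=1-\delta$ for any small $\delta>0$ [25, Theorem 1.1]. A proof of the conjecture was announced in [19].

**Theorem 10.** *Fix $0<\varepsilon<1$ and let $\beta=n^{1-\varepsilon}$.*

*(a) On graphs with $\Delta=2$, the bound $\Lambda_G^*$ is not an $(o(\log n),\beta)$-estimate.*

*(b) For nondecreasing $\alpha$, a polynomial-time $(\alpha(n),\beta)$-estimate for $\Delta=2$ approximates $\operatorname{fvs}(D)$ within a factor $4\alpha(m^{O(1)})$.*

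*(c) There is an absolute $c>0$ such that computing a $(\Delta^{c},\beta)$-estimate is NP-hard for every large constant $\Delta$. Under the Unique Games Conjecture one may take $c=1-\varepsilon$.*

*(d) With no bound on the degree, there is no polynomial-time $(2^{\log^{1-\varepsilon}n},\beta)$-estimate unless NP has quasi-polynomial-time algorithms.*

*Proof.* Use $G(Q,w)$ with $w=\lceil(18|Q|^3)^{1/\varepsilon}\rceil$. Then $n\le3w|Q|$ and $\beta M_0\le w/2$. By Lemma 8, any $(\alpha,\beta)$-estimate satisfies

$$\frac{w}{2\alpha}\operatorname{ex}(Q)\ \le\ B(G,M_0)\ \le\ 2w\operatorname{ex}(Q).$$

Taking $Q=Q_D$ proves (b).

For (c) and (d), let $Q$ be the $j$-fold product of $Q_D$. The out-degree is at most $2^j$, and Lemma 9 gives $\operatorname{ex}(Q)=m^j\big((1+f)^j-1\big)$. So $B$ distinguishes $f\le f_0$ from $f\ge f_1$ whenever

$$4\alpha<\frac{(1+f_1)^j-1}{(1+f_0)^j}.$$

Taking $j=\lfloor\log\Delta\rfloor$ proves (c), since $(2-\delta)/(1+\delta)>2^{1-\varepsilon}$ for small $\delta$. For (d), take $j=\lceil\log^{1/\varepsilon}m\rceil$. Then $\log n=O(j^{1+\varepsilon})$, so the graph has quasi-polynomial size and $\log^{1-\varepsilon}n=o(j)$.

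For (a) we need a digraph with directed girth $g=\Omega(\log m)$ and $\operatorname{fvs}(D)=\Omega(m)$. The standard deletion argument gives one. Include each arc with probability $100/m$. By a union bound, with high probability there is an arc from every set of $\lfloor m/4\rfloor$ vertices to every disjoint set of that size. Then no $m/2$ vertices induce an acyclic subgraph. The expected number of cycles of length at most $\frac12\log_{100}m$ is $O(\sqrt m)$, and we delete a vertex from each.

Let $G=G(Q_D,w)$, so that $J_G^*(\beta M_0)=\Omega(wm)$ and $\log n=O(\log m)$. Let $G'$ be $G$ without the edges at relays. Each nontrivial component of $G'$ consists of the inputs and the two chains of one color, so $\sigma_{G'}^*(M_0)=0$.

Let $H$ be routed in $G$. We bound the weight of the tours that leave $G'$.

- A tour that uses a relay edge forward charges a relay or the end of a chain. These tours weigh at most $|Q_D|^2$.
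- A tour that uses relay edges only backward follows a closed walk of $D$ in reverse, so it enters at least $g$ colors, counted with repetition. Each time it enters on a chain $u^0$ and leaves from the chain $u^1$, which requires charging an input. These tours weigh at most $wm/g$.

Remove both kinds of tour and apply Lemma 1 in $G'$. In $H$, the resulting blocks have crossing weight at most $(k-1)M_0+|Q_D|^2+wm/g$. By (2), $\Lambda_G^*(M_0)=O(wm/\log n)$, which proves (a). ∎

## 7 Conclusion

Once the Laplacian may be chosen among all routed graphs, the spectral method determines the number of spilled values of every computation graph, up to a factor $O(\log n)$ in memory and $O(\log n\log\log n)$ in the count. It determines the I/O up to a further factor $O(\Delta)$.

The remaining gap for bounded degree is between $\log n$ and $\log n\log\log n$. By Theorem 10(b), closing it from above in polynomial time would beat the $O(\log m\log\log m)$ ratio of [11, 24] for directed feedback vertex set. We have shown the factors $\Delta^{1-\varepsilon}$ and $\log n$ to be necessary separately, but not their product. The constants in Theorem 3 are large, and we have not implemented the algorithm.

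## Appendix A: Splitting Computation Graphs by Distance

All our splits come from *sweeps*. Fix a vertex $c$ and let $f$ be $d(c,\cdot)$ or $d(\cdot,c)$. For each edge $(u,v)$,

$$0\le d(c,v)-d(c,u)\le z_u,\qquad 0\le d(u,c)-d(v,c)\le z_u.$$

So $f$ varies by at most $z_u$ on $e_u$. Moreover, for any set $S$, the part $A_\rho=\{v\in S:f(v)\le\rho\}$ and its complement form a split of $S$ in one of the two orders. If a part is empty, we do nothing. Let $\operatorname{cut}(\rho)$ be the cost of this split.

Define $\operatorname{vol}(\rho)$ as a sum over the nets $e_u\subseteq S$. A net contributes $0$ if $\rho<\min_{e_u}f$, contributes $z_u$ if $\rho\ge\max_{e_u}f$, and contributes $\rho-\min_{e_u}f$ otherwise. This function is nondecreasing, its derivative is $\operatorname{cut}(\rho)$ except at finitely many points, and

$$z[A_\rho]\le\operatorname{vol}(\rho)\le z[S]-z[S\setminus A_\rho]. \tag{3}$$

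By averaging, for every $g$ with a positive continuous derivative, some $\rho\in[\rho_0,\rho_1]$ satisfies

$$\operatorname{cut}(\rho)\,g'(\operatorname{vol}(\rho))\le\frac{g(\operatorname{vol}(\rho_1))-g(\operatorname{vol}(\rho_0))}{\rho_1-\rho_0}. \tag{4}$$

In particular, $g(x)=x$ gives a split of cost at most $z[S]/(\rho_1-\rho_0)$. There are at most $n+1$ different sets $A_\rho$, so every split used below can be found by enumeration.

**Free splitting.** If $z[S]<r\le1$, then $S$ can be split at no cost into pieces of diameter at most $r$. Indeed, if $d(a,b)>r$, sweeping $d(a,\cdot)$ over $[0,r]$ separates $a$ from $b$ at cost less than 1. We repeat this on the parts.

*Proof of Lemma 5.* The function $\Phi(x)=x\max(0,\ln3x)$ is nondecreasing and superadditive. We show that every $S$ of diameter greater than 1 has a nontrivial split into $A$ and $S\setminus A$ of cost at most

$$O(\log\log(|z|+4))\cdot\big(\Phi(z[S])-\Phi(z[A])-\Phi(z[S\setminus A])\big).$$

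Summing over all splits then proves the lemma, since the differences telescope to at most $\Phi(|z|)$.

Let $\nu=z[S]$, choose $a,b\in S$ with $d(a,b)>1$, and sweep $d(a,\cdot)$ over $[0,1]$. Each of these splits separates $a$ from $b$. If one costs nothing, take it. Otherwise $\operatorname{cut}\ge1$ throughout, so $\nu\ge1$ and $\frac13\le\operatorname{vol}(\rho)\le\nu-\frac13$ for $\rho\in[\frac13,\frac23]$. Apply (4) on that interval with

$$\frac1{g'(x)}=\Phi(\nu)-\Phi(x)-\Phi(\nu-x)=x\ln\frac\nu x+(\nu-x)\ln\frac{\nu}{\nu-x}.$$

The increase of $g$ is at most $2\int_{1/3}^{\nu/2}\frac{dx}{x\ln(\nu/x)}=O(\log\log(\nu+4))$. Together with (3), this gives the required split. ∎

For Lemma 6 we use the two-sided balls $B(c,r)=\{v:d(c,v)\le r\text{ and }d(v,c)\le r\}$.

**Lemma 11.** *Let $0<r\le1/12$, $m\ge1$ and $U\subseteq S$. Suppose that at most $m$ of the balls $B(v,r)$, $v\in U$, can be pairwise disjoint. Then $S$ can be split into pieces of price $O(z[S]\log(2m)/r)$, each of which has diameter at most $12r$ or is disjoint from $U$.*

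*Proof.* Choose a maximal disjoint family of these balls, with centers $c_1,c_2,\dots$. The balls $B(c_i,2r)$ cover $U$.

We describe one round on a part $R$ of volume $\nu$. If $\nu<r$, free splitting finishes $R$. Otherwise put

$$R_i^+=\{v\in R:d(c_i,v)\le4r\},\qquad R_i^-=\{v\in R:d(v,c_i)\le4r\}.$$

*Case 1: for some $i$, both $R_i^+$ and $R_i^-$ have volume greater than $\nu/2$.* Sweep $d(c_i,\cdot)$ over $[4r,6r]$. In the near part, sweep $d(\cdot,c_i)$ over $[4r,6r]$. The two splits cost at most $\nu/r$ together. The innermost part has diameter at most $12r$. Each of the other two parts misses $R_i^+$ or $R_i^-$, so it has volume less than $\nu/2$.

*Case 2: for every $i$, one of $R_i^+$ and $R_i^-$ has volume at most $\nu/2$.* Take the centers in turn. In the current remainder $R'$, sweep the distance that defines this smaller set over $[2r,4r]$, and remove the near part $A$. By (3) and (4) with $g(x)=\ln(x+\nu/m)$, we can do so at cost at most

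$$\frac{\ln(m+1)}{2r}\Big(z[R']-z[R'\setminus A]+\frac\nu m\Big).$$

These costs sum to at most $\nu\ln(m+1)/r$. Every removed part has volume at most $\nu/2$. The last remainder misses every $B(c_i,2r)$, so it is disjoint from $U$.

In both cases the round costs $O(\nu\log(2m)/r)$, and every unfinished part has at most half the volume. Repeat on the unfinished parts. The price of a piece is then bounded by a geometric series. ∎

*Proof of Lemma 6.* Put $r_j=144^{-j}$ and $\nu_j=288^{-j}K$, so that $\nu_j/r_j=2^{-j}K$. We work in stages, and a set that is *active* at stage $j$ has volume at most $\nu_j$. The set $S$ is active at stage 0.

At stage $j$, each active set $R$ is split into final pieces of diameter at most $r_j$ and sets that are active at stage $j+1$. Once $2^j>K$, free splitting makes every piece final. Before that, a stage has two steps.

*Step 1: separate the balls of large volume.* Let

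$$U=\{v\in R:\ z[R\cap B(v,r_j/12)]>\nu_{j+1}\}.$$

At most 288 of these balls can be pairwise disjoint. Apply Lemma 11 with radius $r_j/12$, at price $O(2^{-j}K)$. Pieces of diameter at most $r_j$ are final. The others are disjoint from $U$ and go to Step 2.

*Step 2: refine the rest.* Let $\theta(v)=|S|/|S\cap B(v,r_{j+1})|$. For $i=0,1,2,\dots$, apply Lemma 11 with radius $r_{j+1}$ to each current part of diameter greater than $12r_{j+1}$. As the distinguished subset, use the vertices of the part with $\theta(v)\le2^{2^i}$. At most $2^{2^i}$ of their balls can be pairwise disjoint, so round $i$ has price $O(2^i\,2^{-j}K)$.

After the first round with $\theta(v)\le2^{2^i}$, the vertex $v$ lies in a part of diameter at most $12r_{j+1}=r_j/12$, and this part is not split again in Step 2. The price for $v$ in this step is therefore $O(2^{-j}K\log(2\theta(v)))$. Its part lies in $R\cap B(v,r_j/12)$. Since $v$ is not in the set $U$ of Step 1, this part has volume at most $\nu_{j+1}$, and it becomes active at stage $j+1$.

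Now fix a final piece $P$ and a vertex $v\in P$. If $v$ takes part in Step 2 at stage $j$, then $P$ becomes final at a later stage, so $P$ has diameter at most $r_{j+1}$. Hence $P\subseteq S\cap B(v,r_{j+1})$, and $\theta(v)\le|S|/|P|$. The price of $P$ is at most

$$\sum_{j\ge0}O\Big(2^{-j}K\log\frac{2|S|}{|P|}\Big)=O\Big(K\log\frac{2|S|}{|P|}\Big).\qquad∎$$
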